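\documentclass[11pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\bc}{\mathbb{C}}
\newcommand{\bz}{\mathbb{Z}}
\newcommand{\cl}{\mathcal{L}}
\newcommand{\cc}{\mathcal{C}}
\newcommand{\cz}{\mathcal{Z}}
\newcommand{\cw}{\mathcal{W}}
\newcommand{\cn}{\mathcal{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Fl}{Fl}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\gr}{gr}
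\DeclareMathOperator{\wt}{wt}

\begin{document}
\title{A transposed saturation theorem for the symplectic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

For a partition $\lambda$ with at most $n$ parts, let $V_n(\lambda)$ be the
irreducible representation of $\Sp(2n)$ with highest weight $\lambda$. Put
\[
m_n(\lambda,\mu,\nu):=\dim\bigl(V_n(\lambda)\otimes V_n(\mu)\otimes V_n(\nu)\bigr)^{\Sp(2n)},
\]
and let this number be $0$ if one of the partitions has more than $n$ parts.
This paper is about deciding when $m_n(\lambda,\mu,\nu)\neq0$.

The usual approach is to compare the tensor semigroup with the cone it generates.
The cone and the root lattice determine the semigroup in type $A$, by Knutson--Tao
[KT], and in type $D$, by the recent preprint [O]. For affine Kac--Moody algebras
the comparison was begun by Brown--Kumar [BK] and continued by Ressayre [R$_2$].
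In type $C$ the cone does not determine the semigroup. Belkale--Kumar [BeK] and
Sam [Sa] proved that $2$ is a saturation factor. Kapovich--Millson [KM] computed
the semigroup of $\Sp(4)$, and proved saturation inside a translate of the cone
which depends on the group. For a given triple, however, the cone can be far off.
The triple $\lambda=\mu=\nu=(1^{2k})$ lies in the cone of $\Sp(2n)$ for
$n\geq 2k$, but has an invariant only for $n\geq3k$ (cf.\ Example \ref{example}).

We show that another cone has an error of at most one in the rank, for all triples.
It is obtained by stretching the transposed partitions $\lambda',\mu',\nu'$
together with the rank. Let $\lambda^{[k]}:=(k\lambda')'$ be the partition in which
every part of $\lambda$ is repeated $k$ times, and define
\[
\Gamma:=\{(\lambda,\mu,\nu;n):\ m_{kn}(\lambda^{[k]},\mu^{[k]},\nu^{[k]})\neq0
\text{ for some }k\geq1\}.
\]
Once the number of columns is bounded, $\Gamma$ is cut out by finitely many
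homogeneous linear inequalities in $\lambda',\mu',\nu'$ and $n$, and these are
known (cf.\ Remark \ref{ineq}). If $m_n(\lambda,\mu,\nu)\ne0$, then
$(\lambda,\mu,\nu;n)\in\Gamma$ and $|\lambda|+|\mu|+|\nu|$ is even. Our main
theorem is a converse (cf.\ Theorem \ref{main}).

\begin{theorem}\label{intro1}
Let $(\lambda,\mu,\nu;n)\in\Gamma$, with $|\lambda|+|\mu|+|\nu|$ even. Then
$m_{n+1}(\lambda,\mu,\nu)\neq0$.
\end{theorem}

Let $t(\lambda,\mu,\nu)\in\mathbb{Q}\cup\{\infty\}$ be the least real value of $n$
allowed by the inequalities of $\Gamma$.

\begin{corollary}\label{intro2}
Let $|\lambda|+|\mu|+|\nu|$ be even and $t=t(\lambda,\mu,\nu)$. Then
\[
m_n(\lambda,\mu,\nu)=0\ \text{ for }n<t,\qquad
m_n(\lambda,\mu,\nu)\neq0\ \text{ for }n\geq t+1.
\]
\end{corollary}

Thus linear inequalities and one parity condition decide whether
$V_n(\nu)\subset V_n(\lambda)\otimes V_n(\mu)$, for every triple of partitions and
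every rank except $n=\lceil t\rceil$. We do not settle that remaining rank; we
conjecture that the invariant exists there too (cf.\ Conjecture \ref{conj}).

The closest earlier result is the saturation theorem of Min [M] for the
Newell--Littlewood numbers, which are the values of $m_n$ for large $n$. It is
equivalent to the assertion that, under the parity condition, $m_n\neq0$ for large
$n$ whenever $t<\infty$. We do not use it, so we obtain a new proof
(cf.\ Remark \ref{NL}).

Theorem \ref{intro1} has an equivalent form for branching. Write
$\one=(1,\dots,1)$ for the last fundamental weight of any symplectic group.

\begin{theorem}\label{intro3}
Let $\alpha,\beta,\gamma$ be dominant integral weights of $\Sp(2a)$, $\Sp(2b)$,
$\Sp(2a+2b)$, with $|\alpha|+|\beta|+|\gamma|$ even. If
$V_a(k\alpha)\otimes V_b(k\beta)\subset V_{a+b}(k\gamma)$ for some $k\geq 1$, then
\[
V_a(\alpha+\one)\otimes V_b(\beta+\one)\subset V_{a+b}(\gamma+\one).
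\]
\end{theorem}

The proof degenerates the branching problem to a problem about four flags in
$\bc^{2r}$. Two pairs of these flags are in special position, and the weight
$(d_1,d_1,\dots,d_r,d_r)$ of one flag is ours to choose. In Section 4 we prove
saturation in type $A$ for flags in special position. This also gives saturation
for all Kostant--Kumar modules of $\GL(N)$ (cf.\ Corollary \ref{KK}). It then
remains to make $d$ integral. Section 6 makes it half-integral, with the fractional
entries lying on cycles of a graph. Section 7 removes the odd cycles in pairs.

Several ideas come from earlier work. The degeneration is the contraction of Popov
[P], and the special position is a geometric form of the condition in Sundaram's
branching rule [Su]; compare Brion [Br]. Dividing exponents by a prime is the
Frobenius splitting used in [BrK] and [KL]. The choice of an extremal $d$ follows
the largest lift of [KT]. Odd cycles are the obstruction in [M] and in [O] as well,
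and in [O] two of them are also joined by counting multiplicities of weights.

\section{Notation}

We work over $\bc$, except in one step of the proof of Theorem \ref{typeA}. For a
vector space $V$, let $\Fl$ be its variety of complete flags
$F=(F^1\subset F^2\subset\cdots)$. For a dominant integral weight $\kappa$ of
$G=\GL(V)$, let $S_\kappa V$ be the irreducible module, and let $\cl(\kappa)$ be
the line bundle on $\Fl$ with space of sections $(S_\kappa V)^*$.

A \emph{filtration} $F$ of a vector space $X$ is given by a basis with real weights
$w_i$; its step at $s$ is spanned by the basis vectors of weight $\geq s$.
Equivalently, it is given by a complete flag and a weakly decreasing sequence of
weights. For a subspace $U$, let $\wt_F(U)$ be the sum of the weights of the
induced filtration. In terms of Pl\"ucker coordinates,
\begin{equation}\label{min}
\wt_F(U)=\min\Bigl\{\sum_{i\in I}w_i:\ p_I(U)\neq0\Bigr\}.
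\end{equation}
For a subspace $Y$, with the induced filtration on $X/Y$,
\begin{equation}\label{sub}
\wt_F(U)\leq \wt_F(U\cap Y)+\wt_F\bigl((U+Y)/Y\bigr),
\end{equation}
with equality if $U\supset Y$.

\begin{definition}
A \emph{configuration} is a vector space $X$ with two subspaces $A,B$ and four
filtrations: $F_\alpha$ on $A$, $F_\beta$ on $B$, and $F_\gamma,F_\delta$ on $X$.
Their multisets of weights are $\alpha,\beta,-\gamma,\delta$, where all entries of
$\alpha,\beta,\gamma,\delta$ are nonnegative. We extend $F_\alpha$ and $F_\beta$ to
$X$ by the weight $0$, and put
\[
\deg U:=\wt_{F_\alpha}(U)+\wt_{F_\beta}(U)+\wt_{F_\gamma}(U)+\wt_{F_\delta}(U).
\]
We call $X$ \emph{semistable} if $\deg X=0$ and $\deg U\leq0$ for all $U$. It is
\emph{stable} if moreover $X\neq0$ and $\deg U<0$ for $U\neq0,X$.
\end{definition}

Subspaces and quotients of configurations are configurations. By \eqref{sub},
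direct sums of semistable configurations are semistable. A maximal chain of
subspaces of degree $0$ in a semistable configuration has stable subquotients,
called its \emph{stable factors}. An endomorphism of a stable configuration which
preserves the filtrations is a scalar.

The entries of $\delta$ are called \emph{levels}, and a level in $\frac12+\bz$ is
called \emph{fractional}. We write $X^{\geq s}$, $X^{>s}$ for the steps of
$F_\delta$, and $\gr_sX:=X^{\geq s}/X^{>s}$. Choose a basis of $\gr_sX$ such that
the images of $A\cap X^{\geq s}$ and of $B\cap X^{\geq s}$ are spanned by subsets
of it. Its elements are the \emph{labels} of level $s$. Those in the two subsets
are the \emph{$A$-labels} and the \emph{$B$-labels}. A label may be of both kinds
or of neither. Clearly
\begin{equation}\label{count}
\dim(A\cap X^{\geq s})=\#\{A\text{-labels of level}\geq s\},
\end{equation}
and likewise for $B$. We shall often change $F_\delta$ by giving new levels to the
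labels, without reversing any strict inequality between levels. Equation
\eqref{count} remains true after such a change.

\begin{lemma}\label{general}
Consider an irreducible family of vector spaces with several complete flags. A
general member is semistable for every choice of weights for which some member is
semistable.
\end{lemma}

\begin{proof}
Prescribe the dimension of a subspace and lower bounds for its intersections with
the steps of the flags. The members having such a subspace form a closed set. There
are finitely many such sets. Take a member outside those which are proper.
\end{proof}

\begin{lemma}\label{ext}
Let $E$ be a configuration in which all entries of $\alpha,\beta$ are positive. Let
$Y\subset E$ be such that $Y$ and $E/Y$ are stable. Then $E$ is semistable. If a
subspace $U\neq0,Y,E$ has degree $0$, then $E=U\oplus Y$ as configurations.
\end{lemma}

\begin{proof}
By \eqref{sub}, $E$ is semistable and such a $U$ is a complement of $Y$. Equality
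holds in \eqref{sub} for each of the four filtrations, so $U\to E/Y$ is an
isomorphism for each of them. By positivity, $A$ and $B$ are steps of these
filtrations.
\end{proof}

\begin{lemma}\label{round}
Let $X$ be semistable, with $\alpha,\beta,\gamma$ integral. Suppose that exactly
two levels are fractional and the others are integers. In a basis defining
$F_\delta$, raise one of these two levels by $\frac12$ and lower the other by
$\frac12$. The resulting configuration is semistable.
\end{lemma}

\begin{proof}
The degree of $X$ is unchanged. The new degree of any subspace is an integer, and
it is at most $\frac12$ by \eqref{min}.
\end{proof}

\section{Reduction to a Branching Problem}

Let $b^\gamma_{\alpha\beta}$ be the multiplicity of $V_a(\alpha)\otimes V_b(\beta)$
in $V_{a+b}(\gamma)$.

\begin{lemma}\label{howe}
Let $\lambda,\mu,\nu$ have at most $n$ parts,with $\lambda_1\leq a$, $\mu_1\leq b$, $\nu_1\leq a+b$. Put
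\begin{gather*}
\alpha=(n-\lambda'_a,\dots,n-\lambda'_1),\qquad
\beta=(n-\mu'_b,\dots,n-\mu'_1),\\
\gamma=(n-\nu'_{a+b},\dots,n-\nu'_1).
\end{gather*}
Then $m_n(\lambda,\mu,\nu)=b^\gamma_{\alpha\beta}$.
\end{lemma}

\begin{proof}
By skew Howe duality [H, \S3.8], the space $\bigwedge(\bc^{2n}\otimes\bc^a)$ is the
sum of the $\Sp(2n)\times\Sp(2a)$-modules $V_n(\lambda)\otimes V_a(\alpha)$ over
all $\lambda$ as above. Compute the multiplicity of
$V_n(\nu)\otimes V_a(\alpha)\otimes V_b(\beta)$ on both sides of
\[
\textstyle\bigwedge(\bc^{2n}\otimes\bc^{a+b})=
\bigwedge(\bc^{2n}\otimes\bc^a)\otimes\bigwedge(\bc^{2n}\otimes\bc^b).\qedhere
\]
\end{proof}

Passing to $(\lambda^{[k]},\mu^{[k]},\nu^{[k]};kn)$ multiplies
$\alpha,\beta,\gamma$ by $k$, and passing from $n$ to $n+1$ adds $\one$ to each of
them. The two parity conditions agree. Every $(\alpha,\beta,\gamma)$ arises for $n$
large, so Theorem \ref{intro1} implies Theorem \ref{intro3}. Every
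$(\lambda,\mu,\nu;n)$ arises for $a=b$ large, so this case of Theorem \ref{intro3}
implies Theorem \ref{intro1}.

We therefore take $a=b=r$ and $V=\bc^{2r}$ from now on. Put
\[
\kappa_0=(-\gamma_{2r},\dots,-\gamma_1),\qquad \kappa_1=(\alpha,0^r),\qquad
\kappa_3=(\beta,0^r).
\]
The index $2$ is reserved for Section 5. Given flags $F_1,F_3$, write $A=F_1^r$ and
$B=F_3^r$. Define the closed $G$-stable set
\[
\cw:=\{(F_0,F_1,F_3,\omega)\in\Fl^3\times{\textstyle\bigwedge^2}V:\
\omega\in(A\wedge V)\cap(B\wedge V)\}.
\]

\begin{lemma}\label{model}
We have $b^\gamma_{\alpha\beta}\neq0$ if and only if some $G$-invariant section of
$\cl(\kappa_0)\boxtimes\cl(\kappa_1)\boxtimes\cl(\kappa_3)$ over
$\Fl^3\times\bigwedge^2V$ is not identically zero on $\cw$.
\end{lemma}

\begin{proof}
We recall some classical invariant theory [H, \S3.8]. Using a symplectic basis of
$\bc^{2m}$, regard a point of $V\otimes\bc^{2m}$ as a list of vectors
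$a_1,a_1',\dots,a_m,a_m'$ in $V$. The $\Sp(2m)$-invariant polynomials are generated
by the coordinates of $\sum a_i\wedge a_i'$. As a module over them, the polynomial
ring is generated by the space of harmonics
\[
\bigoplus_{\ell(\kappa)\leq\min(m,2r)}(S_\kappa V)^*\otimes V_m(\kappa).
\]
The $\Sp(2m)$-highest weight vectors in the summand $\kappa$ are spanned by the
products of shape $\kappa$ of coordinates of the vectors
$a_1\wedge\dots\wedge a_j$.

Take $m=2r$, and call the vectors $a_i,a_i',b_i,b_i'$ $(1\leq i\leq r)$. Let $\cn$
be the set on which
\[
\omega:=\sum a_i\wedge a_i'=-\sum b_i\wedge b_i'.
\]
The harmonics map onto $\bc[\cn]$. The map is injective, since no summand vanishes
on the subspace $a_i'=b_i'=0$. Hence $b^\gamma_{\alpha\beta}$ is the multiplicity
of $(S_\gamma V)^*$ in the space of $\Sp(2r)\times\Sp(2r)$-highest weight vectors
of weight $(\alpha,\beta)$ in $\bc[\cn]$. By complete reducibility and the case
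$m=r$, this space is the image of
$(S_\alpha V)^*\otimes(S_\beta V)^*\otimes\bc[\bigwedge^2V]$.

So $b^\gamma_{\alpha\beta}\neq0$ if and only if some invariant section is nonzero
when evaluated on a flag $F_0$ and on the data $(a_i),(b_i),\omega$ of a point of
$\cn$. Every point of $\cw$ arises in this way. Conversely, if the value is
nonzero, then $a_1,\dots,a_{\ell(\alpha)}$ are independent. Complete their flag to
a flag $F_1$ such that $F_1^r$ contains all the $a_i$, and do likewise for the
$b_i$. This gives a point of $\cw$ where the section is nonzero.
\end{proof}

\section{Saturation for Flags in Special Position}

In this section, $V$ has any dimension $N$ and $\kappa_0,\dots,\kappa_3$ are any
dominant integral weights of $G$. Put
$\cl=\cl(\kappa_0)\boxtimes\dots\boxtimes\cl(\kappa_3)$. A point
$(F_0,\dots,F_3)\in\Fl^4$ defines four filtrations, with weights $\kappa_j$. By the
Hilbert--Mumford criterion [MFK], it is semistable for $\cl$ if and only if
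$\sum_j\wt_{F_j}(U)\leq0$ for all $U$, with equality for $U=V$. For $w\in S_N$, let
$O_w\subset\Fl^2$ be the $G$-orbit of pairs in relative position $w$. Define
\[
\cz(w_1,w_2):=\{(F_0,F_1,F_2,F_3):\ (F_1,F_2)\in\overline{O}_{w_1},\
(F_2,F_3)\in\overline{O}_{w_2}\}.
\]

\begin{theorem}\label{typeA}
If $\cz=\cz(w_1,w_2)$ contains a semistable point, then some $G$-invariant section
of $\cl$ over $\Fl^4$ is not identically zero on $\cz$.
\end{theorem}

\begin{proof}
\emph{Step 1: coordinates.} Let $B^+$ be the upper triangular subgroup, $U^-$ the
lower unipotent subgroup, and $y_i(t)\in U^-$ the simple root subgroups. Fix a
reduced word $(i_1,\dots,i_m)$ for the longest element $w_0$. For $j=0,1,2$ put
\[
u_j=y_{i_1}(t_{j,1})\cdots y_{i_m}(t_{j,m}).
\]
Let $\cl'=\cl(\kappa_1)\boxtimes\cl(\kappa_2)\boxtimes\cl(\kappa_3)$. A section of
$\cl'^k$ is a function on $G^3$. Its value at $(u_0,u_0u_1,u_0u_1u_2)$ is a
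polynomial in the variables $t$, which determines the section.

Setting $F_0=w_0B^+$ identifies $H^0(\Fl^4,\cl^k)^G$ with the $U^-$-invariant
sections of $\cl'^k$ of one particular weight. Give $t_{j,l}$ the $i_l$-th simple
root as its degree. These sections are then the ones whose polynomial
\begin{equation}\label{inv}
\begin{gathered}
\text{does not involve the variables }t_{0,l},\text{ and}\\
\text{is homogeneous of degree }k(w_0\kappa_0+\kappa_1+\kappa_2+\kappa_3).
\end{gathered}
\end{equation}
For $j=1,2$, choose a reduced subword for $w_j$. For a polynomial $g$, let $\bar g$
be obtained by setting $t_{j,l}=0$ for $l$ outside this subword. The resulting
points $u_jB^+$ are dense in the Schubert variety of $w_j$. Hence an invariant
section $g$ vanishes on $\cz$ if and only if $\bar g=0$.

\emph{Step 2: an integral extremal exponent.} Let $R$ be the graded ring of
restrictions to $\cz$ of the invariant sections of the powers of $\cl$. It is
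finitely generated. For a nonzero $\bar g\in R_k$, let $v(\bar g)$ be its
lexicographically least exponent. Let $e$ be the least of the vectors $v(\bar g)/k$
over a finite set of homogeneous generators. Then $v(\bar g)\geq ke$ for all
nonzero $\bar g\in R_k$. The elements with $v(\bar g)>ke$ span a homogeneous prime
ideal, which does not contain all the generators. So there is a semistable point
$z\in\cz$ at which all these elements vanish.

By the following Lemma \ref{descent}, there are invariant sections of two
consecutive degrees $k,k+1$ which do not vanish at $z$. Thus there are invariant
sections $g_1,g_2$ of these degrees with
\[
v(\bar g_1)=ke,\qquad v(\bar g_2)=(k+1)e.
\]
In particular, $e$ is integral. All the spaces are defined over $\mathbb{Q}$, so we
may take $g_1,g_2$ to be defined over $\bz$.

Let $p$ be a large prime. Write $p=ik+j(k+1)$ with $i,j\geq0$, and put
$g=g_1^ig_2^j$. This is an invariant section of $\cl^p$, and the coefficient of
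$t^{pe}$ in $\bar g$ is not divisible by $p$.

\emph{Step 3: division by $p$.} Define an operator on $\mathbb{F}_p[t]$ by
\[
\varphi\Bigl(\sum_f c_ft^f\Bigr):=\sum_f c_{pf}\,t^f.
\]
We claim that, over $\mathbb{F}_p$, it maps sections of $\cl'^p$ to sections of
$\cl'$.

Let $\widetilde Z$ be the Bott--Samelson variety of the word $(i_1,\dots,i_m)$
repeated three times. It maps birationally onto $\Fl^3$, so pulling back does not
change the sections of line bundles. The variables $t$ are coordinates on an open
affine space in $\widetilde Z$, which the $3m$ boundary divisors $Z_l$ meet in the
coordinate hyperplanes. By [BrK, Proposition 2.2.2], the anticanonical bundle of
$\widetilde Z$ is $\mathcal{O}(\sum Z_l)\otimes\cl(\rho)$, where $\cl(\rho)$ is
pulled back from the last flag. Now $\cl(\rho)$ has a section with no zero on
$U^-B^+/B^+$. Hence the polyvector field
$\bigwedge_{j,l}t_{j,l}\,\partial/\partial t_{j,l}$ is regular on $\widetilde Z$.
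Its $(p-1)$-st power defines an $\mathcal{O}$-linear map
$\mathrm{Fr}_*\mathcal{O}\to\mathcal{O}$, which is given by $\varphi$ on our affine
space [BrK, \S1.3]. Tensoring with $\cl'$ proves the claim.

So $\varphi(g)$ is a section of $\cl'$ over $\mathbb{F}_p$. It satisfies
\eqref{inv} with $k=1$, and $\overline{\varphi(g)}$ contains the monomial $t^e$.

By Kempf's vanishing theorem, the sections of $\cl'$ over $\mathbb{F}_p$ are the
reductions of those over $\bz$. The conditions \eqref{inv} and the condition
$\bar g=0$ are given by integer matrices independent of $p$. For large $p$ these
have the same ranks, separately and together, over $\mathbb{F}_p$ as over
$\mathbb{Q}$. The theorem follows.
\end{proof}

\begin{lemma}\label{descent}
Let $z\in\Fl^4$ be semistable. For all large $k$, some invariant section of $\cl^k$
does not vanish at $z$.
\end{lemma}

\begin{proof}
Such $k$ form a semigroup. Let $q$ be their greatest common divisor and $\zeta$ a
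primitive $q$-th root of unity. Let $x\in\bigotimes_jS_{\kappa_j}V$ be an extremal
vector over $z$, and let $x_0\neq0$ lie in the closed orbit in $\overline{Gx}$.
Invariant polynomials do not separate $x_0$ from $\zeta x_0$. Both orbits are
closed, so $\zeta x_0\in Gx_0$.

The stabilizer $H$ of the line $\bc x_0$ is the stabilizer of four partial flags.
It is the group of units of an algebra, so it is connected. It acts on $\bc x_0$
through a finite group, since an invariant of positive degree is nonzero at $x_0$.
So it acts trivially, and $q=1$.
\end{proof}

Taking $\kappa_3=0$ gives the following consequence, proved for special $w$ in
[KRV]. Let $K(\lambda,w,\mu)\subset S_\lambda V\otimes S_\mu V$ be the
Kostant--Kumar module, generated by the product $v_\lambda\otimes v_{w\mu}$ of
extremal vectors.

\begin{corollary}\label{KK}
For any $w\in S_N$ and $k\geq1$, if $S_{k\nu}V\subset K(k\lambda,w,k\mu)$, then
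$S_\nu V\subset K(\lambda,w,\mu)$.
\end{corollary}

\section{The Saturated Branching Cone}

\begin{definition}
A configuration $X$ is \emph{balanced} if $\dim X=2r$, $\dim A=\dim B=r$, its
levels are $(d_1,d_1,\dots,d_r,d_r)$ for some $d_1\geq\dots\geq d_r\geq0$, and
\begin{equation}\label{ballot}
\dim(A\cap X^{\geq s})\geq\tfrac12\dim X^{\geq s},\quad
\dim(B\cap X^{\geq s})\geq\tfrac12\dim X^{\geq s}\quad\text{for all }s.
\end{equation}
Let $\cc$ be the set of all $(\alpha,\beta,\gamma,d)$, written as weakly decreasing
real sequences, for which there is a semistable balanced configuration.
\end{definition}

Let $\cz\subset\Fl^4$ be defined by
\[
\dim(F_1^r\cap F_2^{2i})\geq i,\qquad\dim(F_3^r\cap F_2^{2i})\geq i
\qquad(1\leq i\leq r).
\]
For fixed $F_2$, each of the two sets of conditions defines a Schubert variety. So
$\cz$ is of the form $\cz(w_1,w_2)$, and is irreducible. Put
$\kappa_2=(d_1,d_1,\dots,d_r,d_r)$. Then a point of $\cz$ defines a balanced
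configuration.

Every balanced configuration arises so. Indeed, let $D\subset D'$ be subspaces of
dimensions $2i<2j$, which meet each of $A,B$ in dimension at least $i$ and at least
$j$ respectively. If $\dim(A\cap D)=i$, add to $D$ a vector of $A\cap D'$ outside
$D$. Do the same for $B$, and complete inside $D'$ to dimension $2i+2$. The new
subspace meets $A$ and $B$ in dimension at least $i+1$.

By Lemma \ref{general}, $\cc$ is the set of weights for which one fixed point of
$\cz$ is semistable. Hence \emph{$\cc$ is a rational polyhedral convex cone}.

\begin{theorem}\label{cone}
Let $\alpha,\beta,\gamma$ be integral.
\begin{enumerate}
\item[(a)] If $(\alpha,\beta,\gamma,d)\in\cc$ for some integral $d$, then
$b^\gamma_{\alpha\beta}\neq0$.
\item[(b)] If $b^{k\gamma}_{k\alpha,k\beta}\neq0$ for some $k\geq1$, then
$(\alpha,\beta,\gamma,d)\in\cc$ for some real $d$.
\end{enumerate}
\end{theorem}

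\begin{proof}
(a) By Theorem \ref{typeA}, some invariant section $\Phi$ of $\cl$ is nonzero at a
general point of $\cz$. At such a point $V=A\oplus B$. So there are bases $(a_i)$
of $A$ and $(b_i)$ of $B$ such that $F_2^{2i}$ is spanned by
$a_1,b_1,\dots,a_i,b_i$. Evaluating $\Phi$ at $F_0,F_1,F_3$ gives
$\phi\in(S_{\kappa_2}V)^*$. Its component of weight $-\kappa_2$, for the torus of
this basis, is nonzero.

Recall that $\bc[\bigwedge^2V]$ is the direct sum of the $(S_{\kappa_2}V)^*$ over
all partitions $d$. The vector of weight $-\kappa_2$ in this summand is
$\prod_i\mathrm{Pf}_i^{\,d_i-d_{i+1}}$, where $\mathrm{Pf}_i$ is the leading
principal Pfaffian of size $2i$ and $d_{r+1}=0$. So $\Phi$ is also an invariant
section over $\Fl^3\times\bigwedge^2V$. Evaluate it at
\[
(F_0,F_1,F_3,\textstyle\sum_i c_i\,a_i\wedge b_i)\in\cw.
\]
The result is a polynomial in the $c_i$. Only the component of $\phi$ of weight
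$-\kappa_2$ contributes to the coefficient of $\prod c_i^{d_i}$, so this
coefficient is nonzero. Now apply Lemma \ref{model}.

(b) Since $\cc$ is a cone, we may take $k=1$. By Lemma \ref{model}, an invariant
section is nonzero at some $(F_0,F_1,F_3,\omega)\in\cw$. Let
$x\in\bigotimes_{j=0,1,3}S_{\kappa_j}V$ be an extremal vector over the three flags.
Fix a Hermitian form on $V$. For $\eps>0$ put $p_i=\eps^{-i^2}\omega^{\wedge i}$,
and consider the function
\[
g\longmapsto\log\|gx\|^2+\sum_{i=1}^r\|gp_i\|^2
\]
on $G$. The invariant section gives a bound
$\|gx\|\,(1+\|g\omega\|)^q\geq c>0$ for some $q$ and $c$. So the function is
bounded below, and its gradient takes arbitrarily small values. After moving our
point by an element of $G$ depending on $\eps$, we obtain
\begin{equation}\label{moment}
H_0+H_1+H_3+\sum_{i=1}^rM(p_i)=O(\eps).
\end{equation}
Here $H_j$ is the Hermitian matrix with eigenvalues $\kappa_j$ and eigenflag $F_j$,
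and $M(p)$ is defined by $\operatorname{tr}(\xi M(p))=\langle\xi p,p\rangle$. The
trace of $M(p_i)$ is $2i\|p_i\|^2$. Hence the $p_i$ stay bounded as $\eps\to0$.

Write $\omega=\sum c_i\,e_i\wedge f_i$ in a unitary basis, with
$c_1\geq\dots\geq c_r\geq0$. Pass to a sequence $\eps\to0$ along which the flags,
the basis and the $p_i$ converge. Let $D_i$ be the limit of the span of
$e_1,f_1,\dots,e_i,f_i$, and let $\tau_i=\lim\|p_i\|^2$. Up to factors bounded
above and below, $\|p_i\|$ equals $\eps^{-i^2}c_1\cdots c_i$. So if $\tau_i>0$ and
$i<r$, then
\[
\frac{c_{i+1}}{c_i}=O\Bigl(\eps^2\,\frac{\|p_{i-1}\|\,\|p_{i+1}\|}{\|p_i\|^2}\Bigr)
\longrightarrow0.
\]
Thus $\lim p_i$ is a Pl\"ucker vector of $D_i$ whenever $\tau_i>0$. The condition
$p_i\in\bigwedge^iA\wedge\bigwedge^iV$ holds on $\cw$ and is closed. So
$\dim(A\cap D_i)\geq i$ in the limit for these $i$, and similarly for $B$.

Put $d_i=\tau_i+\dots+\tau_r$. The limit flags and the $D_i$ with $\tau_i>0$ define
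a balanced configuration. By \eqref{moment}, the Hermitian matrices of its four
filtrations have sum $0$. For each filtration, $\wt_F(U)$ is at most the trace of
the compression of its matrix to $U$. So the configuration is semistable.
\end{proof}

\begin{remark}\label{ineq}
By Theorem \ref{cone}, the triples $(\alpha,\beta,\gamma)$ with some
$b^{k\gamma}_{k\alpha,k\beta}\neq0$ are the integral points in the projection of
$\cc$. By Lemma \ref{howe}, this projection describes $\Gamma$. It is the moment
cone of $\Sp(2r)\times\Sp(2r)\subset\Sp(4r)$. Its inequalities are given in terms
of Schubert calculus in [BS], and an irredundant list is given in [R$_1$]. It
contains $(\one,\one,\one)$, so $\Gamma$ is stable under increasing $n$. Thus
Corollary \ref{intro2} follows from Theorem \ref{intro1}.
\end{remark}

\section{Half-Integral Configurations}

Call a configuration \emph{full at $s$} if it has an even number of labels of level
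$s$, at least half of them $A$-labels and at least half of them $B$-labels.

\begin{proposition}\label{half}
Let $(\alpha,\beta,\gamma,d)\in\cc$, with $\alpha,\beta,\gamma$ integral. Then
there is a configuration $K=\bigoplus_jK_j$, with the same $\alpha,\beta,\gamma$
and with levels in $\frac12\bz$, such that:
\begin{enumerate}
\item[(a)] each $K_j$ is semistable, and has either no label or exactly two labels
of fractional level;
\item[(b)] each $K_j$ is full at every positive integer;
\item[(c)] $K$ is full at every fractional level.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: a graph.} Put $\alpha^\circ=(2r,\dots,r+1)$,
$\beta^\circ=(r,\dots,1)$ and $\gamma^\circ=(2r,\dots,1)$. A direct sum of lines
shows that $(\alpha^\circ,\beta^\circ,\gamma^\circ,0)\in\cc$. For small $\theta>0$,
let
\[
(\tilde\alpha,\tilde\beta,\tilde\gamma)=(\alpha,\beta,\gamma)+
\theta(\alpha^\circ,\beta^\circ,\gamma^\circ).
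\]
All entries are now positive, and those of $\tilde\gamma$ are distinct. The set of
$\tilde d$ with $(\tilde\alpha,\tilde\beta,\tilde\gamma,\tilde d)\in\cc$ is
nonempty and compact. Choose $\tilde d$ in it with $\sum\tilde d_i^{\,2}$ maximal,
and take a semistable balanced configuration $K$ with these weights. Replace $K$ by
the direct sum of its stable factors, which we call \emph{blocks}. This does not
decrease the left sides of \eqref{ballot}. Choose labels in each block.

At each positive level, divide the labels of $K$ into pairs as follows. As long as
possible, pair a label of both kinds with a label of neither kind, and a label of
kind $A$ only with a label of kind $B$ only. At most two of these four types
remain, and they differ in just one of the letters $A,B$. Pair labels of different
types as long as possible, and then pair the rest. The result has this property:
\begin{equation}\label{equit}
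\begin{gathered}
\text{at each level, either every pair contains an $A$-label,}\\
\text{or no pair contains two; and likewise for $B$.}
\end{gathered}
\end{equation}
Consider the graph whose vertices are the blocks and whose edges are the pairs.
Loops and multiple edges are allowed.

Give the two labels of each pair a new common level, close to the old one. A step
of the new filtration is spanned by some $K^{>s}$ and some pairs of level $s$. By
\eqref{equit}, the difference between the two sides of \eqref{ballot} for this step
lies between the differences for $K^{>s}$ and $K^{\geq s}$. So $K$ stays balanced.
If the degree of each block stays $0$, then each block stays stable. Since
$\sum\tilde d_i^{\,2}$ is strictly convex and maximal, no nonzero change of the
levels preserves the degrees of all the blocks. In other words, the system
\begin{equation}\label{system}
\sum_{\text{ends of edges $e$ at }X}\tilde d_e=
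|\tilde\gamma_X|-|\tilde\alpha_X|-|\tilde\beta_X|\qquad(X\text{ a block})
\end{equation}
has a unique solution. Hence each connected component of the graph contains at most
one cycle, and such a cycle is odd.

\emph{Step 2: every pair contains an $A$-label and a $B$-label.} Suppose that a
pair $f=\{y,y'\}$ contains no $A$-label, and choose its level $s'$ maximal. By
\eqref{equit}, fewer than half of the labels of level $s'$ are $A$-labels. By
\eqref{ballot}, some pair $e=\{x,x'\}$ of a level $s>s'$ consists of two
$A$-labels. Let $X,X',Y,Y'$ be the blocks of $x,x',y,y'$; they need not be
distinct.

Raise $e$ by a small $\eps>0$ and lower $f$ by $\eps$. This gives a sequence
$d^\eps$ with a larger sum of squares. The vector of degrees of the blocks becomes
$\eps([X]+[X']-[Y]-[Y'])$. Choose a change $\zeta=O(\eps)$ of $\tilde\gamma$ which
adds $\eps([X]-[Y]-[X']+[Y'])$ to this vector. We claim that
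\begin{equation}\label{claim}
(\tilde\alpha,\tilde\beta,\tilde\gamma\pm\zeta,d^\eps)\in\cc.
\end{equation}
Both $\tilde\gamma\pm\zeta$ are decreasing, since the entries of $\tilde\gamma$ are
distinct. So \eqref{claim} and the convexity of $\cc$ contradict the choice of
$\tilde d$.

By symmetry, consider the sign $+$. The vector of degrees is $2\eps([X]-[Y])$. If
$X=Y$, all blocks are stable and we are done. Let $X\neq Y$. Lift $x$ to
$\hat x\in A\cap X^{\geq s}$ and $y$ to $\hat y\in Y^{\geq s'}$. Choose
$\psi:K\to\bc\hat y$ with $\psi(\hat x)=\hat y$, vanishing on $X^{>s}$ and on the
other blocks. Replace $A$ and $F_\alpha$ by their images under $1+\psi$.

The new configuration is balanced for $d^\eps$. Indeed, a step which does not
contain $e$, or which contains $f$, is preserved by $1+\psi$. For any other step
the intersection with $A$ drops by at most $1$, and we check that the first
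inequality in \eqref{ballot} was strict. For a step inside $K^{>s'}$ this holds
because $e$ has two $A$-labels and every other pair has at least one. For the step
obtained from $K^{\geq s'}$ by omitting $f$, it holds because $f$ has no $A$-label.

The summand $X\oplus Y$ has become an extension $E$ of $X$ by $Y$. It is not
isomorphic to $X\oplus Y$, because $y$ is not an $A$-label, so that
$\dim(A\cap E^{\geq s})$ has dropped. By Lemma \ref{ext}, the only subspaces of $E$
of degree $0$ for the unperturbed weights are $0,Y,E$. For the perturbed weights,
$\deg E=0$ and $\deg Y=-2\eps$. So $E$ is semistable for small $\eps$. The other
blocks are stable, and \eqref{claim} follows. The argument for $B$ is the same.

\emph{Step 3: return to $\theta=0$.} The right side of \eqref{system} is within
$O(\theta)$ of a bounded integer vector, and only finitely many graphs can occur.
So, if $\theta$ was chosen small enough, the system with the weights
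$\alpha,\beta,\gamma$ has a solution $(d_e)$ within $O(\theta)$ of $(\tilde d_e)$.
Removing leaves one at a time shows that $d_e\in\bz$ for the edges outside the
cycles. Two consecutive values on a cycle have an integer sum, and the cycle is
odd. So its values are either all integers or all fractional.

Keep the flags of $K$, and give them the weights $\alpha,\beta,\gamma$ and $(d_e)$.
The new levels, their differences, and the new degrees of subspaces all lie in
$\frac12\bz$ and are within $O(\theta)$ of the old ones. Hence the new levels are
nonnegative, no strict inequality between levels is reversed, and each block is
semistable.

Delete the fractional edges from the graph. Let the $K_j$ be the sums of the blocks
over the components of the remaining graph. Each of these components contains at
most one vertex of a fractional cycle, which gives (a). Step 2 gives (b) and (c).
\end{proof}

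\section{Rounding and the Proof of the Main Theorem}

Call a configuration $X$ \emph{split} if $X=A\oplus B$ and $F_\delta$ is the direct
sum of a filtration of $A$ and a filtration of $B$. Let $\delta_A,\delta_B$ be
their multisets of weights. A subspace $U$ is \emph{split} if
$U=(U\cap A)\oplus(U\cap B)$. In that case $U$ and $X/U$ are split configurations.
A split configuration with $\dim A=\dim B=r$ and $\delta_A=\delta_B$ is balanced.

Let $X^+$ be obtained from $X$ by adding $1$ to every entry of
$\alpha,\beta,\gamma$. Its degree function is
\[
\deg^+U=\deg U+\dim(U\cap A)+\dim(U\cap B)-\dim U.
\]
So, for a split configuration,
\begin{equation}\label{plus}
\deg^+U=\deg U\ \text{ if $U$ is split},\qquad
\deg^+U\leq\deg U-1\ \text{ otherwise}.
\end{equation}

\begin{lemma}\label{split}
Let $K$ be semistable. Suppose that its positive levels are divided into two
multisets $\delta_A,\delta_B$ such that, for all $s>0$,
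\[
\dim(A\cap K^{\geq s})\geq\#\{x\in\delta_A:x\geq s\},\quad
\dim(B\cap K^{\geq s})\geq\#\{x\in\delta_B:x\geq s\}.
\]
Then there is a semistable split configuration with the same $\alpha,\beta$, with
the same positive entries of $\gamma$, and with positive levels $\delta_A$ on $A$
and $\delta_B$ on $B$.
\end{lemma}

\begin{proof}
Add lines with $A=B=0$ and all weights $0$, until $\dim K\geq\dim A+\dim B$. Keep
$F_\gamma,F_\delta$ fixed, and vary $A,B$ with their flags subject to the given
inequalities. This family is irreducible, because $A$ and $B$ range over Schubert
varieties. Taking coordinate subspaces shows that some member has $A\cap B=0$. By
Lemma \ref{general}, we may assume that $A\cap B=0$.

Counting dimensions gives $K^{\geq s}=(A\cap K^{\geq s})\oplus(B\cap K^{\geq s})$
for $s>0$, with equality in the given inequalities. Hence $\deg(A\oplus B)$ is the
sum of the entries of $\gamma$ for $K/(A\oplus B)$. These entries must all be $0$.
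So $A\oplus B$ is the required configuration.
\end{proof}

\begin{proposition}\label{pieces}
Let $(\alpha,\beta,\gamma,d)\in\cc$, with $\alpha,\beta,\gamma$ integral. Then
there is a direct sum of stable split configurations, with total weights
$\alpha+\one,\beta+\one,\gamma+\one$, such that
\begin{enumerate}
\item[(a)] for the whole sum, $\delta_A=\delta_B$ and the levels lie in
$\frac12\bz$;
\item[(b)] each summand has either no fractional level or exactly two, counted with
multiplicity.
\end{enumerate}
\end{proposition}

\begin{proof}
Call a split configuration $E$ \emph{good} if it has levels in $\frac12\bz$, at
most two of them fractional, if $\deg E=0$, and if
\[
\deg U\leq0\ \text{ for split }U,\qquad \deg U\leq\tfrac12\ \text{ for all }U.
\]
By \eqref{plus}, $E^+$ is then semistable and its subspaces of degree $0$ are
split. So its stable factors are split. If $\alpha,\beta,\gamma$ are integral, each
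factor has an even number of fractional levels, as its degree is $0$. It is
therefore enough to find a direct sum of good configurations with total weights
$\alpha,\beta,\gamma$ and with $\delta_A=\delta_B$. We need only keep track of the
positive entries of $\gamma,\delta_A,\delta_B$, since the sizes $2r,r,r$ of these
multisets are determined by $\alpha$ and $\beta$.

Take $K=\bigoplus K_j$ from Proposition \ref{half}. Choose labels in each $K_j$,
and pair the labels of each fractional level as in \eqref{equit}. By part (c) of
that proposition, every pair contains an $A$-label and a $B$-label. Call a pair
\emph{simple} if one of its members is an $A$-label and the other is a $B$-label.
In any other pair, one member is of both kinds. The pairs join the $K_j$ having
fractional levels into disjoint cycles.

Suppose that $K_j$ has no fractional level, or that it lies on a cycle all of whose
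pairs are simple. Put half of each positive integer level of $K_j$ into $\delta_A$
and half into $\delta_B$. For each simple pair, fix an $A$-label to be counted in
$\delta_A$ such that the other member is a $B$-label, and count the latter in
$\delta_B$. By Proposition \ref{half}(b), Lemma \ref{split} applies to $K_j$. It
gives a good configuration.

Now consider a cycle containing a pair $e$ which is not simple. Let $s$ be the
level of $e$, and let $K'$ be the sum of the $K_j$ on the cycle. Raise by $\frac12$
the member of $e$ which is of both kinds. Then go round the cycle, moving each
fractional label by $\pm\frac12$. Do it so that the two labels of each $K_j$ move
in opposite directions, and the two labels of each pair other than $e$ move
together. By Lemma \ref{round}, $K'$ stays semistable.

If the cycle is even, both members of $e$ have been raised. Then $K'$ is full at
every positive level. Lemma \ref{split} gives a good configuration with
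$\delta_A=\delta_B$.

If the cycle is odd, the other member of $e$ has been lowered. Then Lemma
\ref{split} applies in two ways. It gives semistable split configurations with the
same $\alpha,\beta,\gamma$ and with
\[
\delta_A=d'\cup\{s\pm\tfrac12\},\qquad\delta_B=d''\cup\{s\mp\tfrac12\},
\]
where $d',d''$ are integral and have the same positive entries. Consider the
irreducible family of all choices of two complete flags in $A$, two in $B$, and one
in $A\oplus B$. By Lemma \ref{general}, one member is semistable for both systems
of weights. Give it the average weights $\delta_A=d'\cup\{s\}$ and
$\delta_B=d''\cup\{s\}$. The degree of a split subspace depends linearly on the
weights, so it is at most $0$. The degree of any subspace is at most $\frac12$ by
\eqref{min}. So this configuration is good.

The direct sum of all the good configurations obtained has the required weights.
\end{proof}

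We need to count extensions of split configurations. Let $X,Y$ be split, with all
entries of $\alpha,\beta$ positive. Regard each as having five filtrations:
$F_\alpha$ and $F_\delta$ on $A$, $F_\beta$ and $F_\delta$ on $B$, and $F_\gamma$
on the whole space. For each of the five, let $T_i$ be the space of linear maps
from the filtered space of $X$ to that of $Y$, modulo the maps preserving the
filtration. Define $\Hom(X,Y)$ and $\Ext(X,Y)$ to be the kernel and the cokernel of
the natural map
\begin{equation}\label{complex}
\Hom_\bc(A_X,A_Y)\oplus\Hom_\bc(B_X,B_Y)\longrightarrow T_1\oplus\dots\oplus T_5.
\end{equation}

Let $(\psi_i)$ represent a class in $\Ext(X,Y)$. Apply $1+\psi_i$ to the $i$-th
filtration of $X\oplus Y$. This gives a split configuration $E$, with subspace $Y$
and quotient $X$. If $E=U\oplus Y$ as configurations, then $U$ is the graph of a
map which is sent to $(\psi_i)$ by \eqref{complex}. So this does not happen for a
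nonzero class.

For two multisets, let $\langle\ ,\ \rangle$ be the scalar product of their vectors
of multiplicities. The dimension of $T_i$ is the number of pairs consisting of a
weight of $X$ and a strictly smaller weight of $Y$. Adding the Euler
characteristics of \eqref{complex} for $(X,Y)$ and $(Y,X)$ gives
\begin{multline}\label{euler}
\dim\Ext(X,Y)+\dim\Ext(Y,X)-\dim\Hom(X,Y)-\dim\Hom(Y,X)\\
=\dim X\dim Y-\sum_{\xi=\alpha,\beta,\gamma,\delta_A,\delta_B}
\langle\xi(X),\xi(Y)\rangle.
\end{multline}

\begin{lemma}\label{meet}
Let $X,Y$ be stable and split, with $\alpha,\beta$ positive and
$\alpha,\beta,\gamma$ integral. Suppose that each has exactly two fractional
levels, the others being integers, and that they have no fractional level in
common. If $\Ext(X,Y)=\Ext(Y,X)=0$, then the two fractional levels of $X$ and those
of $Y$ have the same sum.
\end{lemma}

\begin{proof}
Let $v(X)$ be the vector of multiplicities of the integer entries of the five
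multisets in \eqref{euler}. Apply \eqref{euler} to $(X,X)$. The left side is at
least $-2$, and the fractional levels contribute at least $2$ to the sum on the
right. Hence $\|v(X)\|\leq\dim X$, and similarly for $Y$. Applied to $(X,Y)$, the
same equation gives
\[
\dim X\dim Y\leq\langle v(X),v(Y)\rangle.
\]
By the Cauchy--Schwarz inequality, $v(X)$ and $v(Y)$ are proportional. Now take the
number of entries of $\alpha$ and $\beta$, minus the number of integer levels. This
is a linear function of $v$, equal to $2$ for both $X$ and $Y$. So $v(X)=v(Y)$. The
lemma follows from $\deg X=\deg Y=0$.
\end{proof}

\begin{theorem}\label{main}
Let $\alpha,\beta,\gamma$ be integral, with $|\alpha|+|\beta|+|\gamma|$ even.
Suppose that $b^{k\gamma}_{k\alpha,k\beta}\neq0$ for some $k\geq1$. Then
$b^{\gamma+\one}_{\alpha+\one,\beta+\one}\neq0$. In particular, Theorems
\ref{intro1} and \ref{intro3} hold.
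\end{theorem}

\begin{proof}
By Theorem \ref{cone}(b), we may take the direct sum of Proposition \ref{pieces}.
By Theorem \ref{cone}(a), it is enough to make its levels integral while keeping it
split and semistable, with $\delta_A=\delta_B$.

Match the fractional entries of $\delta_A$ with equal entries of $\delta_B$. Regard
each matched pair as an edge joining the summands to which its entries belong. This
graph is a disjoint union of cycles. The total degree is $0$, so
\[
2|\delta_A|=|\gamma|-|\alpha|-|\beta|,
\]
which is even. Hence the number of edges is even, and so is the number of odd
cycles. If two odd cycles have edges of the same level, exchange the entries of
$\delta_B$ in these two edges. This joins them into one even cycle. So we may
assume that distinct odd cycles have no level in common.

On an even cycle, move the edges alternately up and down by $\frac12$. Its summands
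stay semistable by Lemma \ref{round}.

Group the odd cycles into pairs, and consider one pair. We claim that there are
summands $X,Y$, one on each cycle, with $\Ext(X,Y)\neq0$. Otherwise, by Lemma
\ref{meet}, the two fractional levels of every summand on both cycles have the same
sum $c$. The levels along each cycle then alternate between some $s$ and $c-s$. The
cycles are odd, so all these levels equal $c/2$. This contradicts our assumption.

Let $E$ be the extension of $X$ by $Y$ given by a nonzero class, and replace
$X\oplus Y$ by $E$. On the cycle of $X$, move the edges alternately by
$\pm\frac12$, so that both ends at $X$ go up. This is possible since the cycle is
odd. On the cycle of $Y$, do the same so that both ends at $Y$ go down. The other
summands of the two cycles stay semistable by Lemma \ref{round}.

In $E$, the fractional levels of $X$ differ from those of $Y$. So we have only
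changed the weights of the steps of its filtrations. With the new weights,
$\deg E=0$ and $\deg Y=-1$. By Lemma \ref{ext}, every subspace $U\neq0,Y,E$ had
negative degree. By \eqref{min}, its degree has increased by at most $1$. The new
degree is an integer, so it is at most $0$. Thus $E$ is semistable.

Doing this for all the cycles gives a split semistable configuration whose levels
are nonnegative integers, with $\delta_A=\delta_B$. This proves the theorem.
\end{proof}

\section{Examples and a Conjecture}

\begin{example}\label{example}
Let $\lambda=(1^i)$, $\mu=(1^j)$, $\nu=(1^l)$, with $i+j+l$ even and
$n\geq i,j,l$. We may take $r=1$, so that
\[
\alpha=n-i,\qquad\beta=n-j,\qquad\gamma=(n,n-l),\qquad d=\tfrac12(i+j-l).
\]
A general configuration consists of three distinct lines in a plane, with weights
$n-i$, $n-j$, $l$ up to a shift. It is semistable if and only if these three
numbers satisfy the triangle inequalities. Together with $d\geq0$, this says that
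$i,j,l$ satisfy the triangle inequalities and
\[
n\geq\tfrac12(i+j+l).
\]
Since $d$ is an integer, Theorem \ref{cone} shows that these conditions are
equivalent to $m_n(\lambda,\mu,\nu)\neq0$. In contrast, $(2^i),(2^i),(2^i)$ has an
invariant for every $n\geq i$, namely the product of the three pairings of
isotropic $i$-planes. So the last inequality is not an inequality of the usual
tensor cone.
\end{example}

\begin{remark}\label{NL}
The Newell--Littlewood number
$N_{\lambda\mu\nu}=\sum c^\lambda_{\xi\eta}c^\mu_{\eta\zeta}c^\nu_{\zeta\xi}$
equals $m_n(\lambda,\mu,\nu)$ for large $n$ [KoT]. It is unchanged when all three
partitions are transposed. Suppose that $N_{k\lambda,k\mu,k\nu}\neq0$ and that
$|\lambda|+|\mu|+|\nu|$ is even. Then $(\lambda',\mu',\nu';n)\in\Gamma$ for large
$n$. Theorem \ref{intro1} gives $N_{\lambda\mu\nu}\neq0$, which is Min's theorem
[M].
\end{remark}

The shift by $\one$ enters the proof through \eqref{plus}, which makes the stable
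factors split, and through the positivity of $\alpha+\one$ and $\beta+\one$. We
know of no example where the shift is needed.

\begin{conjecture}\label{conj}
We have $m_n(\lambda,\mu,\nu)\neq0$ if and only if $(\lambda,\mu,\nu;n)\in\Gamma$
and $|\lambda|+|\mu|+|\nu|$ is even.
\end{conjecture}

\end{document}
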